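\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{informal}{Main result (informal)}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Compressed sensing photoacoustic tomography needs far fewer masks than nonzero coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compressed sensing photoacoustic tomography, an acoustic wave is recorded through a small number of time-independent masks, and its source is recovered by exploiting sparsity. Alberti, Campodonico and Santacesaria reduced this problem to undersampled Fourier measurements in a few separable geometries. Felisi later proved that, in three dimensions, a source with $s$ nonzero wavelet coefficients is recovered from about $s$ detectors. In this work, we show that in every dimension $d\ge2$ about $s^{1-1/d}$ random binary masks suffice, up to logarithmic factors. This holds in the free-space model for every piecewise analytic surface whose complete data are stable, and in the bounded domain model for the square and the cube. The exponent $1-1/d$ is optimal. We also prove that neither small detectors nor the trigonometric masks on the square attain it: both need a number of measurements proportional to $s$. The proof combines a gain of half a derivative for the wave emitted by a wavelet with bounds for chaos processes.
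\end{abstract}

\noindent\textbf{Keywords:} Photoacoustic tomography, compressed sensing, sample complexity, Bernoulli masks, wavelets, restricted isometry property.

\section{Introduction}

\subsection{Physical background}

Photoacoustic tomography (PAT) images the optical absorption of biological tissue by listening to it \cite{KK}. A laser pulse deposits energy in the tissue, which expands and emits an ultrasonic wave. The wave is recorded on a surface around the body, and the image is the pressure at the initial time. A fine image requires data at many points of the surface, and these are often acquired one after another. By contrast, one acquisition yields an entire time signal. The cost of the experiment is therefore governed by the number of time signals, and this is the quantity we want to minimise.

\subsection{Mathematical models}

Let $d\ge2$. The pressure $p$ generated by the source $f$ solves
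\begin{equation}\label{eq:wave}
\partial_{tt}p-\Delta p=0,\qquad p(\cdot,0)=f,\qquad \partial_tp(\cdot,0)=0.
\end{equation}
It is observed on a compact hypersurface $\Gamma$ for $t\in(0,T)$. We denote the complete data by $Wf$.

\subsubsection{Free-space model}
Equation \eqref{eq:wave} holds in $\R^d$, and $Wf=p|_{\Gamma\times(0,T)}$. The source is supported in a compact set $K$ disjoint from $\Gamma$. It is measured in $H^\kappa$ with $\kappa=0$, that is, in $L^2$.

\subsubsection{Bounded domain model}
Equation \eqref{eq:wave} holds in $\Omega$, with $p=0$ on $\partial\Omega$, and $Wf=\partial_\nu p|_{\Gamma\times(0,T)}$. For this model we always take $\Omega=(0,1)^d$, and $\Gamma$ is the union of the $d$ faces $\Gamma_q=\overline\Omega\cap\{x_q=1\}$. For $d=2$, this is the square observed from two sides studied in \cite{ACS}. The source is supported in a compact set $K\subseteq\Omega$, and is measured in $H^\kappa$ with $\kappa=1$.

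\subsection{Compressed sensing in photoacoustic tomography}

In compressed sensing (CS) PAT one chooses masks $\Phi_1,\dots,\Phi_m\in L^2(\Gamma)$ and records only
\begin{equation}\label{eq:M}
\M f(t)=\bigl((Wf(\cdot,t),\Phi_l)_{L^2(\Gamma)}\bigr)_{l=1}^m,\qquad t\in(0,T).
\end{equation}
Point-like detectors were used in \cite{PL}, and random binary patterns in \cite{Arridge}. The two-step methods of \cite{SKBBH,HBMB} rely on the sparsity of suitably transformed data. Here we assume instead that the source itself is sparse, and ask which masks should be used and how many.

Alberti, Campodonico and Santacesaria \cite{ACS} treated the disk, the ball and the square. Their main theorem provides an orthonormal basis of masks, each of which determines one line of the array of generalised Fourier coefficients of $f$. This turns CS PAT into a Fourier sampling problem with a structured pattern. They left open the analysis of that problem, and with it the number of masks, as well as the extension to other geometries.

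The closest result to ours is due to Felisi \cite{Felisi}. He considers the free-space model in $\R^3$, with a smooth closed surface for which the complete data are stable. He proves \cite[Theorem~2.4]{Felisi} that a source with $s$ nonzero wavelet coefficients, of scale at most $J$, is stably recovered with probability $1-\gamma$ from
\begin{equation}\label{eq:felisi}
m\gtrsim s\max\{J\log^3s,\ \log(1/\gamma)\}
\end{equation}
randomly placed detectors of diameter $\lesssim2^{-J}$. This result, and its extension to other patterns in the same paper, rest on the abstract theory of \cite{AFST}, where the sample complexity is linear in $s$. Complete sampling takes about $2^{2J}$ detectors, whereas there are about $2^{3J}$ unknowns. Thus \eqref{eq:felisi} gives a saving only if $s\ll2^{2J}$. A source with a jump across a smooth surface already has about $2^{2J}$ significant coefficients.

\subsection{Main contribution of this work}

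We determine the number of masks up to logarithmic factors. It is sublinear in the sparsity.

\begin{informal}
Let $\Gamma$ be piecewise analytic, and suppose that the problem with complete data is stable. Up to logarithmic factors,
\[
m\asymp s^{1-1/d}
\]
masks are necessary and sufficient for the stable recovery of all sources with $s$ nonzero wavelet coefficients. Random binary masks and $\ell^1$ minimisation attain this rate.
\end{informal}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:lower}. They improve on the earlier results in three ways.
\begin{enumerate}
\item The reduction of \cite{ACS}, which needs separation of variables, is replaced by a reduction to a CS problem with the restricted isometry property. In free space it needs no symmetry, it holds in all dimensions, and it comes with a recovery guarantee.
\item The factor $s$ in \eqref{eq:felisi} becomes $s^{2/3}$, and in the plane we obtain $s^{1/2}$. Masks are saved as soon as $s$ is smaller than the number of unknowns by a logarithmic factor. For $d=3$ and $s\asymp2^{2J}$, we need $O(J^{8/3}2^{4J/3})$ masks instead of $2^{2J}$. For surfaces that are only $C^\infty$ we lose a factor $2^{\epsilon J}$, with $\epsilon>0$ arbitrary, and our bound is never worse than \eqref{eq:felisi}.
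\item The gain cannot come from a better analysis of the earlier designs. The sine masks of \cite{ACS} on the square and the small detectors of \cite{Felisi} require $m\gtrsim s$, however they are subsampled, in the ranges of $s$ given in Theorem~\ref{thm:lower}.
\end{enumerate}

The reason for the gain is that a wave reaches different parts of $\Gamma$ at different times, so that one extended mask takes many different measurements. That bandwidth can compensate for a small number of random codes was shown in array imaging by Srinivasa, Davenport and Romberg \cite{SDR}, for least squares reconstruction without sparsity. Algebraically, \eqref{eq:M} is a block diagonal matrix with a repeated block. Eftekhari, Yap, Rozell and Wakin \cite{EYRW} analysed such matrices by means of the chaos bounds of Krahmer, Mendelson and Rauhut \cite{KMR}, in terms of a quantity called block-coherence.

In PAT the block-coherence is not small. Coarse wavelets, and wavelets at the centre of a sphere, reach all of $\Gamma$ essentially at once. Our main observation is that this obstruction is confined to slowly varying masks, uniformly in the position and the scale of the wavelet. This is similar in spirit to the asymptotic incoherence of \cite{AHPR}. After removing the functions that are constant on cells of size $\delta$, a space of dimension about $\delta^{1-d}$, the squared coherence is $O(\delta)$. This leads to $m\approx\delta^{1-d}+s\delta$, and we choose $\delta=s^{-1/d}$.

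\subsection{Structure of the paper}

Section~\ref{sec:main} contains the setting and the recovery theorem. The coherence estimate is established in Section~\ref{sec:wavelet}, and the probabilistic part of the proof follows in Section~\ref{sec:rip}. Section~\ref{sec:lower} deals with lower bounds, and Section~\ref{sec:conclusions} with what remains open. Appendix~\ref{app} verifies the stability of the complete data for convex domains in free space and for the cube.

\section{Recovery from Bernoulli masks}\label{sec:main}

\subsection{Setting}

All functions are real-valued; a complex mask counts as two real ones. We write $\|\cdot\|$ for Euclidean, $L^2$ and operator norms, and $\|\cdot\|_F$ for the Hilbert--Schmidt norm. The constants in $\lesssim$ and $\asymp$ may depend on the geometry, on $T$ and on the wavelets. They never depend on the parameters $J$, $s$, $m$ and $\gamma$.

\paragraph{The surface.}
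Let $Q=[0,1]^{d-1}$. A \emph{patch} is a set $X(Q)$, where $X$ embeds a neighbourhood of $Q$ into $\R^d$. We assume that $\Gamma$ is a finite union of patches, whose overlaps are null for the surface measure $\sigma$. We call $\Gamma$ \emph{piecewise analytic}, or \emph{piecewise $C^r$} with $r\ge2$, if the maps $X$ have that regularity. Spheres, ellipsoids, finite circular cylinders and boundaries of polytopes are piecewise analytic. Every compact smooth hypersurface is piecewise $C^r$ for all $r$, as one sees by triangulating it and cutting each simplex into cubes.

We assume throughout that the complete data are stable:
\begin{equation}\label{eq:S}
\|Wf\|_{L^2(\Gamma\times(0,T))}\asymp\|f\|_{H^\kappa},\qquad f\in C_c^\infty(\operatorname{int}K).
\end{equation}
This extends by density to all $f\in H^\kappa$ with support in $\operatorname{int}K$. The same hypothesis is made in \cite{Felisi}, where it is deduced from \cite{HN} for smooth strictly convex domains. Appendix~\ref{app} contains a direct proof in the following cases.

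\begin{Proposition}\label{prop:S}
Estimate \eqref{eq:S} holds
\begin{enumerate}
\item in the free-space model, if $\Gamma=\partial\Omega$ for a bounded convex domain $\Omega\supseteq K$ and $T>\diam\Omega$;
\item in the bounded domain model, if $T>\sqrt d$.
\end{enumerate}
\end{Proposition}

\paragraph{The wavelets.}
Let $K_0\subseteq\operatorname{int}K$ be a compact set with nonempty interior, the region to be imaged. Take an orthonormal basis $\{\psi_i\}$ of $L^2(\R^d)$ made of separable Daubechies wavelets of class $C^{d+3}$. The scale of $\psi_i$ is $j(i)\ge j_0$, and the scaling functions are included at scale $j_0$. We fix $j_0\ge1$ so large that every $\psi_i$ whose support meets $K_0$ is supported in $\operatorname{int}K$. Recall \cite{Meyer} that
\begin{equation}\label{eq:LP}
\|f\|_{H^\tau}^2\asymp\sum_i4^{\tau j(i)}(f,\psi_i)^2,\qquad|\tau|\le3.
\end{equation}
For $J\ge j_0$, let $I_J$ index the $\psi_i$ with $j(i)\le J$ whose support meets $K_0$. Then $n:=|I_J|\asymp2^{dJ}$. We identify $\R^{I_J}$ with $\R^n$ and set
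\[
e_i=2^{-\kappa j(i)}\psi_i,\qquad f_z=\sum_{i\in I_J}z_ie_i,\qquad z\in\R^n,
\]
so that $\|f_z\|_{H^\kappa}\asymp\|z\|$. A vector is \emph{$s$-sparse} if it has at most $s$ nonzero entries. The $\ell^1$ distance from $z$ to the $s$-sparse vectors is denoted by $\sigma_s(z)_1$.

\paragraph{The masks.}
The \emph{cells} of level $j\ge0$ are the images, under the maps $X$, of the dyadic subcubes of $Q$ of side $2^{-j}$. Each has measure $\asymp2^{-(d-1)j}$. Let $Y_j\subseteq L^2(\Gamma)$ be the space of functions that are constant on each of them. Let $E_1,\dots,E_M$ be the cells of level $J+J_1$, where $J_1$ is a constant to be fixed. The \emph{Bernoulli masks} are
\begin{equation}\label{eq:masks}
\Phi_l=\sqrt{\frac Mm}\,\sum_{k=1}^M\varepsilon_{k,l}\,\mathbf 1_{E_k},\qquad l=1,\dots,m,
\end{equation}
where the $\varepsilon_{k,l}$ are independent uniform signs. This is the usual normalisation in CS. The rescaled detectors of \cite{Felisi} have $L^2$ norms of the same order.

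\subsection{The recovery theorem}

Set $\Lambda=1$ if $\Gamma$ is piecewise analytic, and $\Lambda=2^{J/r}$ if it is piecewise $C^r$.

\begin{Theorem}\label{thm:main}
Consider either model, and assume \eqref{eq:S}. There are constants $J_1$ and $C$ with the following property. Let $J\ge j_0$, $1\le s\le n$, $0<\gamma<1/2$ and
\begin{equation}\label{eq:m}
m\ge C\min\Bigl\{\bigl[\Lambda s\bigl(J^2\log^2(2s)+\log(1/\gamma)\bigr)\bigr]^{1-1/d},\ sJ\Bigr\}+C\log(1/\gamma).
\end{equation}
Then, with probability at least $1-\gamma$, the masks \eqref{eq:masks} satisfy both of the following statements.
\begin{enumerate}
\item For every $s$-sparse $z\in\R^n$, we have $C^{-1}\|z\|\le\|\M f_z\|\le C\|z\|$.
\item For every $z\in\R^n$, $\eta\ge0$ and $g\in L^2(0,T;\R^m)$ with $\|g-\M f_z\|\le\eta$, every solution $z^*$ of
\[
\min_{w\in\R^n}\|w\|_1\quad\text{subject to}\quad\|\M f_w-g\|\le\eta
\]
satisfies
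\[
\|f_z-f_{z^*}\|_{H^\kappa}\le C\Bigl(\frac{\sigma_s(z)_1}{\sqrt s}+\eta\Bigr).
\]
\end{enumerate}
\end{Theorem}

In particular, a single draw of the masks recovers all $s$-sparse sources exactly from noiseless data. By Proposition~\ref{prop:S}, the theorem applies with $\Lambda=1$ to the disk and the ball in free space, and to the square observed from two sides. Sources with infinitely many scales are covered in Remark~\ref{rem:tail}.

\section{The wave emitted by a single wavelet}\label{sec:wavelet}

For $i\in I_J$, let $G_i\colon L^2(\Gamma)\to L^2(0,T)$ send a mask to the signal that it records from $e_i$:
\[
(G_i\Phi)(t)=(We_i(\cdot,t),\Phi)_{L^2(\Gamma)},\qquad(G_i^*v)(x)=\int_0^TWe_i(x,t)\,v(t)\,dt.
\]
The key estimate says that $G_i^*$ gains half a derivative, uniformly in $i$.

\begin{Proposition}\label{prop:key}
For all $i\in I_J$, $j\ge0$ and $v\in L^2(0,T)$,
\[
\dist_{L^2(\Gamma)}(G_i^*v,Y_j)^2\lesssim\Lambda\,2^{-j}\|v\|^2.
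\]
\end{Proposition}

The proof needs two lemmas. The first states that the wave is concentrated near a sphere and varies slowly along it. We write $\nabla_\Gamma$ for the tangential gradient on each patch, and set
\[
\omega_h(t)=h^{-1}(1+|t|/h)^{-3/2}.
\]
In both lemmas, $y$ ranges over a fixed compact set disjoint from $\Gamma$, and $\rho(x)=|x-y|$.

\begin{Lemma}\label{lem:decay}
Fix $a\in C_c^{d+2}(\R^d)$. For $0<h\le1$, let $p$ be the free-space solution with source $h^{-d/2}a((\cdot-y)/h)$. Then, on $\Gamma\times(0,T)$,
\[
|p|\lesssim h^{1/2}\omega_h(t-\rho),\qquad|\nabla_\Gamma p|\lesssim h^{-1/2}\omega_h(t-\rho)\,\bigl(|\nabla_\Gamma\rho|+h\bigr).
\]
\end{Lemma}

\begin{proof}
Let $u$ be the free-space solution with a fixed source $b\in C^{d+1}_c(B(0,R))$. We claim that
\begin{equation}\label{eq:decay}
|u(x,t)|\lesssim|x|^{-\frac{d-1}2}\bigl(1+\bigl|t-|x|\bigr|\bigr)^{-3/2},\qquad t\ge0.
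\end{equation}
If $|x|>t+R$, then $u(x,t)=0$. If $|t-|x||\le2R$, the claim follows from the standard dispersive estimate $\|u(\cdot,t)\|_\infty\lesssim(1+t)^{-(d-1)/2}\|b\|_{W^{d+1,1}}$. Finally, inside the light cone the kernel of $\cos(t\sqrt{-\Delta})$ equals $c_d\,t\,(t^2-|x|^2)^{-(d+1)/2}$, with $c_d=0$ for odd $d$. For $t-|x|>2R$ this gives
\[
|u(x,t)|\lesssim t^{-\frac{d-1}2}(t-|x|)^{-\frac{d+1}2},
\]
and \eqref{eq:decay} follows because $d\ge2$.

The derivatives $\partial_q$ and the rotation fields $x_q\partial_{q'}-x_{q'}\partial_q$ commute with the wave equation. We apply \eqref{eq:decay} to $a$ and to its images under these fields, and rescale. Since $\rho\gtrsim1$ on $\Gamma$, we obtain there
\[
|p|+h|\partial_\rho p|+|\nabla p-(\partial_\rho p)\nabla\rho|\lesssim h^{1/2}\omega_h(t-\rho).
\]
Projecting $\nabla p$ onto the tangent space completes the proof.
\end{proof}

The second lemma controls the intersections of $\Gamma$ with spheres. It is the only place where analyticity is used.

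\begin{Lemma}\label{lem:coarea}
For $2^{-J}\le h\le1$ and $t\in\R$, we have $\int_\Gamma\omega_h(t-\rho)\,|\nabla_\Gamma\rho|\,d\sigma\lesssim\Lambda$.
\end{Lemma}

\begin{proof}
Split the range of $\rho$ into intervals of length $2h$, and use Fubini's theorem in each patch. Since $\sum_k(1+|k|)^{-3/2}<\infty$, it suffices to show that
\begin{equation}\label{eq:band}
\int_{\{|u-t|\le h\}}|u'|\lesssim\Lambda h,\qquad t\in\R,
\end{equation}
where $u\colon[0,1]\to\R$ is the restriction of $\rho\circ X$ to any segment of $Q$ parallel to a coordinate axis. The left-hand side equals $\int_{t-h}^{t+h}\#\{u=t'\}\,dt'$.

Suppose that $X$ is analytic. By a theorem of Gabrielov, the fibres of a compact subanalytic set under a linear projection have a uniformly bounded number of connected components \cite[Theorem~3.14]{BM}. Apply this to the set $\{(\xi,y,t'):|X(\xi)-y|^2=t'^2\}$, with $\xi\in Q$ and $(y,t')$ in a large box, and to the projection that forgets one coordinate of $\xi$. The set $\{u=t'\}$ is finite for almost every $t'$, and its cardinality is then uniformly bounded. This proves \eqref{eq:band} with $\Lambda=1$.

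Suppose that $X$ is $C^r$. Then $u$ is uniformly bounded in $C^r$. Divide $[0,1]$ into $O(h^{-1/r})$ intervals of length at most $h^{1/r}$. On each, a Taylor polynomial $\pi$ of degree at most $r-1$ satisfies $|u-\pi|\lesssim h$ and $\int|u'-\pi'|\lesssim h$. The interval therefore contributes at most
\[
\int_{\{|\pi-t|\le Ch\}}|\pi'|+Ch\lesssim h.
\]
The total is $O(h^{1-1/r})$, and $h^{-1/r}\le2^{J/r}$.
\end{proof}

With these two lemmas we can prove the key estimate.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $h=2^{-j(i)}$. In the free-space model, $We_i$ is the trace of a wave $p$ as in Lemma~\ref{lem:decay}, with $y\in K$ and $a$ in a fixed finite family.

In the bounded domain model, the solution coincides in $\Omega$ with the free-space wave generated by the odd, $2$-periodic extension of $e_i$. Only a bounded number of reflected copies of $K$ influence $\Gamma$ before time $T$, and all are disjoint from $\Gamma$. On the face $\Gamma_q$, the derivative $\partial_q$ cancels the factor $h$ in $e_i=h\psi_i$. Thus, on each face, $We_i$ is a sum of a bounded number of waves as in Lemma~\ref{lem:decay}, again with $a$ in a finite family.

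In both cases it is enough to estimate $U=\int_0^Tp(\cdot,t)v(t)\,dt$ for one such wave $p$. By Lemma~\ref{lem:decay} and the Cauchy--Schwarz inequality,
\[
|U|\,|\nabla_\Gamma U|\lesssim\bigl(|\nabla_\Gamma\rho|+h\bigr)\Bigl(\int_0^T\omega_h(t-\rho)|v(t)|\,dt\Bigr)^2\lesssim\bigl(|\nabla_\Gamma\rho|+h\bigr)\int_0^T\omega_h(t-\rho)\,v(t)^2\,dt.
\]
Lemma~\ref{lem:coarea} and the bound $h\omega_h\le1$ yield
\begin{equation}\label{eq:BV}
\int_\Gamma|U|\,|\nabla_\Gamma U|\,d\sigma\lesssim\Lambda\|v\|^2.
\end{equation}
Now work in the coordinates of a patch, and put $F=U|U|$. We have $(U(\xi)-U(\xi'))^2\le2|F(\xi)-F(\xi')|$, whether or not the two values of $U$ have the same sign. Let $Q'$ be a dyadic cube of side $2^{-j}$, and let $U_{Q'}$ be the mean of $U$ on it. The $L^1$ Poincar\'e inequality gives
\[
\int_{Q'}(U-U_{Q'})^2\le\frac1{|Q'|}\int_{Q'}\int_{Q'}|F(\xi)-F(\xi')|\,d\xi\,d\xi'\lesssim2^{-j}\int_{Q'}|\nabla F|.
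\]
Since $|\nabla F|=2|U||\nabla U|$, summing over all cells and using \eqref{eq:BV} proves the claim.
\end{proof}

We shall also need a simple bound for the derivatives of the data.

\begin{Lemma}\label{lem:der}
For $f\in C_c^{d+3}(\operatorname{int}K)$, we have $\|\partial_tWf\|^2+\|\nabla_\Gamma Wf\|^2\lesssim\|f\|_{H^\kappa}\|f\|_{H^{\kappa+2}}$.
\end{Lemma}

\begin{proof}
We have $\partial_t^2Wf=W\Delta f$. The first term is therefore controlled by \eqref{eq:S} and the inequality $\|g'\|^2\lesssim\|g\|(\|g\|+\|g''\|)$ on $(0,T)$.

In free space, $\partial_qp$ has trace $W\partial_qf$, so that $\|\nabla_\Gamma Wf\|^2\lesssim\|f\|_{H^1}^2\lesssim\|f\|\,\|f\|_{H^2}$. In the cube, consider the face $\Gamma_q$ and $q'\ne q$. There $\partial_{q'}^2Wf=W\partial_{q'}^2f$, and $Wf$ vanishes for $x_{q'}\in\{0,1\}$. An integration by parts gives $\|\partial_{q'}Wf\|^2\le\|Wf\|\,\|W\partial_{q'}^2f\|$ on this face, and we conclude by \eqref{eq:S}.
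\end{proof}

\section{The restricted isometry property}\label{sec:rip}

\subsection{An abstract estimate}

The next result shows that a coherent part of rank $k$ costs only $O(k)$ additional masks, regardless of the sparsity. The case $P=0$ is essentially \cite[Theorem~2]{EYRW}, and Step~1 below follows the method of \cite{KMR,EYRW}. In this subsection all constants are absolute.

\begin{Proposition}\label{prop:rip}
Let $B_1,\dots,B_n$ be linear maps from $\R^M$ to a Hilbert space. Set $B_z=\sum_iz_iB_i$, and assume that $\|B_z\|_F\le\|z\|$ for all $z$. Let $P$ be an orthogonal projection of rank $k$ on $\R^M$ with $\max_i\|B_i(I-P)\|\le\mu$. Let $1\le s\le n$, $0<\delta<1$, $0<\gamma<1/2$ and $q=\log(e/\gamma)$. Suppose that
\[
m\ge C\delta^{-2}\Bigl(q+\min\bigl\{k+s\mu^2\bigl(\log^2(2s)\log^2(2nM)+q\bigr),\ s\log(2n)\bigr\}\Bigr).
\]
If $\mathcal E$ is an $M\times m$ matrix of independent uniform signs, then with probability at least $1-\gamma$,
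\[
\Bigl|\frac1m\|B_z\mathcal E\|_F^2-\|B_z\|_F^2\Bigr|\le\delta\|z\|^2\qquad\text{for all $s$-sparse $z$.}
\]
\end{Proposition}

The proof relies on the following known bound. Let $\mathcal A$ be a set of matrices with $M$ columns, such that $\|A\|_F\le1$ and $\|A\|\le\Delta$ for all $A\in\mathcal A$. Let $\mathcal N(u)$ be its covering number at radius $u$ in the operator norm. For $q\ge1$, put
\[
\beta=\int_0^\Delta\sqrt{\log\mathcal N(u)}\,du+\sqrt q\,\Delta.
\]
If $\Xi$ is an $M\times N$ matrix of independent uniform signs, or of independent standard Gaussians, then
\begin{equation}\label{eq:KMR}
\Bigl\|\sup_{A\in\mathcal A}\bigl|\|A\Xi\|_F^2-N\|A\|_F^2\bigr|\Bigr\|_{L^q}\lesssim\beta(\beta+\sqrt N).
\end{equation}
This is \cite[Theorem~3.1]{KMR} for the block diagonal matrices $I_N\otimes A$, after integrating the tail and bounding Talagrand's functional by Dudley's integral.

\begin{proof}[Proof of Proposition~\ref{prop:rip}]
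The ranges of the $B_i$ span a space of dimension at most $nM$, so we may regard the $B_i$ as matrices. All suprema are over the $s$-sparse $z$ with $\|z\|\le1$. Let
\[
Z=\sup_z\bigl|\|B_z\mathcal E\|_F^2-m\|B_z\|_F^2\bigr|.
\]
By Markov's inequality, it suffices to prove that $\|Z\|_{L^q}\le\delta m/e$.

For $\mathcal A=\{B_z\}$ we may take $\Delta=1$, and a volume argument gives $\mathcal N(u)\le n^s(1+2/u)^s$. Hence $\beta^2\lesssim s\log(2n)+q$. By \eqref{eq:KMR}, this settles the case in which the minimum equals $s\log(2n)$.

In the other case we have $m\ge k+q$. Write $H_z=B_zP$, $L_z=B_z(I-P)$ and $C_z=H_z+2L_z$, so that
\begin{equation}\label{eq:split}
\|B_z\mathcal E\|_F^2=\|L_z\mathcal E\|_F^2+(H_z\mathcal E,C_z\mathcal E)_F.
\end{equation}

\emph{Step 1: the incoherent part.} From now on $\beta$ refers to $\mathcal A=\{L_z\}$. This set lies in the convex hull of the $2n$ matrices $\pm\sqrt s\,B_i(I-P)$, so we may take $\Delta=\mu\sqrt s$. We use Maurey's empirical method. Each $L_z$ is the expectation of a random matrix taking these $2n$ values. By symmetrisation and the matrix Khintchine inequality \cite[Theorem~4.1.1]{Tropp}, the average of $N$ independent copies has expected distance $\lesssim\mu\sqrt{s\log(2nM)/N}$ from $L_z$. There are at most $(2n)^N$ such averages. Together with the volume argument, this gives
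\[
\log\mathcal N(u)\lesssim\min\Bigl\{\frac{s\mu^2}{u^2}\log^2(2nM),\ s\log\Bigl(n+\frac{2n\mu\sqrt s}u\Bigr)\Bigr\},\qquad0<u\le\Delta.
\]
Using the second bound for $u<\mu$ and the first for $u\ge\mu$, we obtain
\begin{equation}\label{eq:beta}
\beta^2\lesssim s\mu^2\bigl(\log^2(2s)\log^2(2nM)+q\bigr).
\end{equation}
By \eqref{eq:KMR}, the first term of \eqref{eq:split} contributes $O(\beta(\beta+\sqrt m))$ to $\|Z\|_{L^q}$.

\emph{Step 2: the coherent part and the cross term.} Let
\[
R=\sup_z\bigl|(H_z\mathcal E,C_z\mathcal E)_F-\E(H_z\mathcal E,C_z\mathcal E)_F\bigr|.
\]
This is a supremum of quadratic forms in the signs, with their diagonals removed. By decoupling \cite[Theorem~2.4]{KMR},
\[
\|R\|_{L^q}\le4\Bigl\|\sup_z|(H_z\mathcal E',C_z\mathcal E)_F|\Bigr\|_{L^q},
\]
where $\mathcal E'$ is an independent copy of $\mathcal E$. A standard Gaussian is the product of a uniform sign and an independent modulus. Jensen's inequality in the moduli therefore gives
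\[
\|R\|_{L^q}\lesssim\Bigl\|\sup_z|(H_z\Xi',C_z\Xi)_F|\Bigr\|_{L^q},
\]
where $\Xi$ and $\Xi'$ are independent $M\times m$ standard Gaussian matrices.

The matrix $P\Xi'$ has rank at most $k$. Choose an $m\times k$ matrix $O$ with orthonormal columns, depending only on $\Xi'$, such that $P\Xi'=P\Xi'OO^{\mathsf T}$. By rotation invariance, $\Xi''=\Xi O$ is an $M\times k$ standard Gaussian matrix, independent of $\Xi'$. Since $\|B_z\|_F\le1$,
\[
|(H_z\Xi',C_z\Xi)_F|=|(B_zP\Xi'O,C_z\Xi'')_F|\le\|P\Xi'\|\,\bigl(\|P\Xi''\|+2\|L_z\Xi''\|_F\bigr).
\]
The operator norm of a $k\times N$ standard Gaussian matrix has $L^q$ norm $O(\sqrt k+\sqrt N+\sqrt q)$. So $\|P\Xi'\|$ and $\|P\Xi''\|$ have $L^q$ norms $O(\sqrt m)$ and $O(\sqrt k+\sqrt q)$, respectively. By \eqref{eq:KMR} with $N=k$, the $L^q$ norm of $\sup_z\|L_z\Xi''\|_F$ is $O(\sqrt k+\beta)$. By independence,
\[
\|R\|_{L^q}\lesssim\sqrt m\,(\sqrt k+\sqrt q+\beta).
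\]

Altogether, $\|Z\|_{L^q}\lesssim\beta^2+\sqrt m(\sqrt k+\sqrt q+\beta)$. By \eqref{eq:beta}, this is at most $\delta m/e$ when $C$ is large enough.
\end{proof}

\subsection{Application to PAT}

It remains to combine Propositions~\ref{prop:key} and~\ref{prop:rip}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $D\colon\R^M\to L^2(\Gamma)$ by $D\xi=\sqrt M\sum_k\xi_k\mathbf 1_{E_k}$, and let $B_i=G_iD$. Since $\sigma(E_k)\asymp1/M$, we have $\|D\|\lesssim1$ and
\[
\|\M f_z\|^2=\frac1m\|B_z\mathcal E\|_F^2,\qquad\|B_z\|_F^2=M\sum_k\Bigl\|\int_{E_k}Wf_z\,d\sigma\Bigr\|^2_{L^2(0,T)}\asymp\|\Pi Wf_z\|^2.
\]
Here $\mathcal E=(\varepsilon_{k,l})$, and $\Pi$ is the orthogonal projection onto $Y_{J+J_1}$, applied at each time. The Poincar\'e inequality on the cells, Lemma~\ref{lem:der} and \eqref{eq:LP} give
\[
\|(I-\Pi)Wf_z\|\lesssim2^{-J-J_1}\|\nabla_\Gamma Wf_z\|\lesssim2^{-J_1}\|z\|,
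\]
with constants independent of $J_1$. By \eqref{eq:S}, we can fix $J_1$ and constants $a,b>0$ such that
\[
a\|z\|\le\|B_z\|_F\le b\|z\|,\qquad z\in\R^n.
\]

For $j\ge0$, let $P$ be the orthogonal projection of $\R^M$ onto $D^*Y_j$. Its rank is $\lesssim2^{(d-1)j}$. By Proposition~\ref{prop:key},
\[
\|(I-P)B_i^*v\|=\dist(D^*G_i^*v,D^*Y_j)\le\|D\|\dist(G_i^*v,Y_j)\lesssim(\Lambda2^{-j})^{1/2}\|v\|.
\]
We apply Proposition~\ref{prop:rip} to the maps $B_i/b$, with $\mu^2\asymp\Lambda2^{-j}$, with $\delta=a^2/(2b^2)$, and with sparsity $s'=\min\{n,s+s_1\}$, where $s_1=\lceil16sb^2/a^2\rceil$. Note that $s'\asymp s$ and $\log(2nM)\lesssim J$. Put
\[
S=\Lambda s\bigl(J^2\log^2(2s)+\log(1/\gamma)\bigr)\ge1.
\]
The first entry of the minimum in Proposition~\ref{prop:rip} is $\lesssim2^{(d-1)j}+2^{-j}S$. Choosing $2^j\asymp S^{1/d}$ makes it $\lesssim S^{1-1/d}$. The second entry is $\lesssim sJ$. Hence, under \eqref{eq:m}, with probability at least $1-\gamma$,
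\begin{equation}\label{eq:RIP}
\frac a{\sqrt2}\|z\|\le\|\M f_z\|\le\sqrt2\,b\|z\|\qquad\text{for all $s'$-sparse $z$.}
\end{equation}
This proves part 1.

Part 2 follows from \eqref{eq:RIP} in the usual way. Given $w\in\R^n$, order its entries by decreasing modulus. Split them into a first block $S_0$ of size $s$, followed by blocks $S_1,S_2,\dots$ of size $s_1$, the last of which may be shorter. Then $\sum_{k\ge2}\|w_{S_k}\|\le\|w_{S_0^c}\|_1/\sqrt{s_1}$, and so
\[
\|w_{S_0}\|\le\|w_{S_0\cup S_1}\|\le\frac{\sqrt2}a\Bigl(\|\M f_w\|+\sqrt2\,b\sum_{k\ge2}\|w_{S_k}\|\Bigr)\le\frac{\|w_{S_0^c}\|_1}{2\sqrt s}+\frac{\sqrt2}a\|\M f_w\|.
\]
This is the $\ell^2$-robust null space property of order $s$. By \cite[Theorem~4.22]{FR}, it implies $\|z-z^*\|\lesssim\sigma_s(z)_1/\sqrt s+\eta$. We conclude by \eqref{eq:LP}.
\end{proof}

\begin{Remark}\label{rem:tail}
Let $f\in H^\kappa$ be any fixed source supported in $K_0$. Write $f=f_z+f^\perp$, where $f^\perp$ collects the scales above $J$. Apply \eqref{eq:KMR}, with $N=q=m$, to the single normalised matrix associated with $f^\perp$. Together with \eqref{eq:S}, this gives $\|\M f^\perp\|\le C\|f^\perp\|_{H^\kappa}$ with probability at least $1-e^{-m}$. Therefore, with probability at least $1-\gamma-e^{-m}$,
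\[
\|f-f_{z^*}\|_{H^\kappa}\lesssim\frac{\sigma_s(z)_1}{\sqrt s}+\eta\qquad\text{whenever }\eta\ge\|g-\M f\|+C\|f^\perp\|_{H^\kappa}.
\]
\end{Remark}

\section{Lower bounds on the number of masks}\label{sec:lower}

Stability constants are meaningful only once the masks are normalised. We allow any random or deterministic masks such that, for a fixed constant $C_0$,
\begin{equation}\label{eq:N}
\E\sum_{l=1}^m(u,\Phi_l)_{L^2(\Gamma)}^2\le C_0\|u\|^2,\qquad u\in L^2(\Gamma).
\end{equation}
This holds for the masks \eqref{eq:masks}, for the rescaled detectors of \cite{Felisi}, and for any subset of an orthonormal basis, as in \cite{ACS}. It also holds for variable density sampling of an orthonormal basis, where an element drawn with probability $\pi$ receives the weight $(m\pi)^{-1/2}$.

Suppose that some method recovers every $s$-sparse $z$ with error at most $C\eta$ from data with noise level $\eta$. The datum $g=0$ is compatible with both $0$ and $z$ when $\eta=\|\M f_z\|$. Hence, with $\alpha=1/(2C)$,
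\begin{equation}\label{eq:alpha}
\|\M f_z\|\ge\alpha\|z\|\qquad\text{for all $s$-sparse $z\in\R^n$.}
\end{equation}
The following bounds thus apply to every reconstruction method.

\begin{Theorem}\label{thm:lower}
Assume \eqref{eq:S} and \eqref{eq:N}. Let $1\le s\le n$, and suppose that \eqref{eq:alpha} holds with probability at least $1/2$. There is $c>0$, depending only on $\alpha$, $C_0$ and the setting, such that:
\begin{enumerate}
\item in either model, $m\ge c\,s^{1-1/d}$;
\item in the bounded domain model, if $s\le2^{(d-1)J}$ and each mask is a multiple of a function $\prod_{q'\ne q}\sin(\pi k_{q'}x_{q'})$, with positive integers $k_{q'}$, supported on one face $\Gamma_q$, then $m\ge c\,s$;
\item in the free-space model, if $s\le2^{(d-1)J/2}$ and the support of each mask has diameter at most $s^{-1/(d-1)}$, then $m\ge c\,s$.
\end{enumerate}
\end{Theorem}

Part 1 shows that Theorem~\ref{thm:main} is sharp up to logarithms for piecewise analytic surfaces, for every $s$. Part 2 covers the masks of \cite{ACS} on the square, up to the point where $s$ is comparable with complete sampling. Part 3 shows that the linear dependence in \eqref{eq:felisi} is unavoidable for small detectors.

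\begin{proof}
Since $m\ge1$, we may assume that $s$ is large. We use twice the following fact, which is proved by averaging over an orthonormal basis.
\begin{quote}
($*$) If $A$ is a linear map on a Euclidean space of dimension $N$, then every subspace of dimension at least $N/2$ contains a unit vector $z$ with $\|Az\|^2\le2\|A\|_F^2/N$.
\end{quote}

\emph{Part 1.} We may assume that $m\le s/2$. Let $S\subseteq I_J$ consist of $s$ indices of the coarsest scales, so that $2^{j(i)}\lesssim s^{1/d}$ on $S$. By \eqref{eq:N} and Lemma~\ref{lem:der},
\[
\E\sum_{i\in S}\|\partial_t\M e_i\|^2\lesssim s^{1+2/d}.
\]
By Markov's inequality, there is a realisation of the masks for which this sum is $\lesssim s^{1+2/d}$ and \eqref{eq:alpha} holds.

Divide $(0,T)$ into $\lfloor s/(2m)\rfloor$ equal intervals. Requiring $\M f_z$ to have zero mean on each of them imposes at most $s/2$ linear conditions on $z\in\R^S$. By ($*$), some unit vector $z$ satisfies these conditions and $\|\partial_t\M f_z\|\lesssim s^{1/d}$. The Poincar\'e inequality on the intervals gives
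\[
\alpha\le\|\M f_z\|\lesssim\frac ms\|\partial_t\M f_z\|\lesssim m\,s^{1/d-1}.
\]

\emph{Part 2.} Fix a cube inside $K_0$, and let $j\le J$ be the largest scale with at most $s$ wavelets supported in that cube. Then $2^{(d-1)j}\gtrsim s$. Let $L$ be an integer, to be chosen depending on $\alpha$ and $C_0$. Consider the sources supported in the cube of the form
\[
f(x)=\psi(x_1)\,w(x_2,\dots,x_d).
\]
Here $\psi$ is a fixed one-dimensional wavelet of scale $j$, and $w$ ranges over the span of the scaling functions of scale $j-L$ supported in the cross-section of the cube. By the refinement equation, $f=f_z$ for an $s$-sparse $z$ involving only scale $j$. For large $s$, these $z$ form a space $V$ of dimension $N\gtrsim2^{-(d-1)L}s$.

For $q\ne1$, Bernstein's inequality gives $\|\partial_qf_z\|\lesssim2^{j-L}\|f_z\|=2^{-L}\|z\|$. By estimate \eqref{eq:face} in the appendix,
\[
\|Wf_z\|^2_{L^2((\Gamma\setminus\Gamma_1)\times(0,T))}\lesssim2^{-L}\|z\|^2,\qquad z\in V.
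\]
Let $A$ map $z\in V$ to the signals recorded by the masks on the faces other than $\Gamma_1$. By \eqref{eq:N}, $\E\|A\|_F^2\lesssim2^{-L}N$. Take a realisation for which $\|A\|_F^2\lesssim2^{-L}N$ and \eqref{eq:alpha} holds.

By separation of variables, a sine mask on $\Gamma_1$ records nothing when $w$ is orthogonal to it. This is one linear condition for each mask. If $m\le N/2$, then ($*$) provides a unit vector $z\in V$ with $\alpha^2\le\|\M f_z\|^2=\|Az\|^2\lesssim2^{-L}$. This is impossible for $L$ large enough. Hence $m>N/2\ge cs$.

\emph{Part 3.} We use thin plates, each of which radiates in a narrow beam. Assume that $0\in\operatorname{int}K_0$, and fix a nonzero radial $\chi\in C_c^\infty(B(0,1))$. For $\theta\in\mathbb S^{d-1}$, write $x=(x\cdot\theta)\theta+x^\perp$. For large $k$ and $h=k^{-2}$, let
\[
\varphi(x)=\lambda\,\chi\Bigl(\frac{(x\cdot\theta)\theta}h+\frac{x^\perp}{kh}\Bigr),\qquad f^\theta=\Delta\varphi,
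\]
with $\lambda$ chosen so that $\|f^\theta\|=1$. Then $f^\theta$ is supported in $B(0,1/k)$. Scaling gives
\[
\|\varphi\|\asymp h^2,\qquad\|f^\theta\|_{H^{\pm1}}\lesssim h^{\mp1},\qquad\|\partial_e\varphi\|\,\|\partial_e\varphi\|_{H^2}\lesssim k^{-2}
\]
for every unit vector $e\perp\theta$. The time primitive of the wave with source $\Delta\varphi$ is the time derivative of the wave with source $\varphi$. Identity \eqref{eq:boost} in the appendix therefore reads
\[
(e\cdot x)Wf^\theta=W\bigl((e\cdot x)f^\theta\bigr)-t\,\partial_tW(\partial_e\varphi).
\]
By \eqref{eq:S} and Lemma~\ref{lem:der}, we get $\||x^\perp|Wf^\theta\|\lesssim1/k$. So, for $R\ge2$, the data $Wf^\theta$ have norm $O(1/R)$ outside $\Gamma^\theta=\{x\in\Gamma:|x^\perp|\le R/k\}$.

Let $z^\theta$ consist of the wavelet coefficients of $f^\theta$ with $1/R\le2^{j(i)}h\le R$. By \eqref{eq:LP}, the discarded part has norm $O(1/R)$. Counting the wavelets that meet the plate shows that $z^\theta$ has $O(R^dk^{d-1})$ nonzero entries. Choose $k=c_R\,s^{1/(d-1)}$, with $c_R\le1$ so small that $z^\theta$ is $s$-sparse and $Rk^2\le2^J$. Then $z^\theta\in\R^n$, and for large $R$,
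\begin{equation}\label{eq:beam}
\|z^\theta\|\ge\tfrac12,\qquad\|\mathbf 1_{\Gamma\setminus\Gamma^\theta}Wf_{z^\theta}\|\lesssim1/R.
\end{equation}

Draw $\theta$ uniformly, independently of the masks. Each mask has support of diameter at most $1/k$, at distance $\gtrsim1$ from the origin. This support meets $\Gamma^\theta$ with probability $O((R/k)^{d-1})$. Suppose that $m\le c'(k/R)^{d-1}$, with $c'$ small. Then, with probability at least $7/8$, no mask meets $\Gamma^\theta$. By \eqref{eq:N} and \eqref{eq:beam}, with probability at least $7/8$, the masks applied to $\mathbf 1_{\Gamma\setminus\Gamma^\theta}Wf_{z^\theta}$ give signals of total norm $O(1/R)$. With positive probability, both events occur together with \eqref{eq:alpha}, and then $\alpha\lesssim1/R$. This is impossible for $R$ large enough, depending on $\alpha$ and $C_0$. Hence $m>c'(k/R)^{d-1}\ge cs$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

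We have shown that the sample complexity of CS PAT with wavelet sparsity is $s^{1-1/d}$, up to logarithmic factors. Random binary patterns attain it, while small detectors and the sine masks on the square do not. Three questions remain.
\begin{itemize}
\item Our upper and lower bounds differ by logarithmic factors, and by a further factor $2^{\epsilon J}$ for smooth surfaces that are not piecewise analytic. We do not know whether these are needed.
\item In the bounded domain model we treated only the cube, where reflections are explicit. Curved reflecting walls, including the Dirichlet disk and ball of \cite{ACS}, are not covered, and neither are variable sound speeds. In those cases caustics may form on $\Gamma$, and Lemma~\ref{lem:decay} has to be replaced.
\item Our masks are random and the recorded signals are continuous in time. It would be useful to obtain the same rate for patterns with a fast transform, such as scrambled Hadamard patterns, and with discrete time samples.
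\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHPR} B.~Adcock, A.~C. Hansen, C.~Poon and B.~Roman. Breaking the coherence barrier: a new theory for compressed sensing. \emph{Forum Math. Sigma}, 5, 2017.

\bibitem{ACS} G.~S. Alberti, P.~Campodonico and M.~Santacesaria. Compressed sensing photoacoustic tomography reduces to compressed sensing for undersampled Fourier measurements. \emph{SIAM J. Imaging Sci.}, 14, 2021. arXiv:2010.08388.

\bibitem{AFST} G.~S. Alberti, A.~Felisi, M.~Santacesaria and S.~I. Trapasso. Compressed sensing for inverse problems and the sample complexity of the sparse Radon transform. \emph{J. Eur. Math. Soc.}, 2025, doi:10.4171/jems/1617. See also their sequel, Compressed sensing for inverse problems II: applications to deconvolution, source recovery, and MRI.

\bibitem{Arridge} S.~Arridge, P.~Beard, M.~Betcke, B.~Cox, N.~Huynh, F.~Lucka, O.~Ogunlade and E.~Zhang. Accelerated high-resolution photoacoustic tomography via compressed sensing. \emph{Phys. Med. Biol.}, 61, 2016.

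\bibitem{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES}, 67, 1988.

\bibitem{EYRW} A.~Eftekhari, H.~L. Yap, C.~J. Rozell and M.~B. Wakin. The restricted isometry property for random block diagonal matrices. \emph{Appl. Comput. Harmon. Anal.}, 38, 2015. arXiv:1210.3395.

\bibitem{Felisi} A.~Felisi. Recovery guarantees for compressed sensing photoacoustic tomography. arXiv:2502.08846, 2025.

\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{HBMB} M.~Haltmeier, T.~Berer, S.~Moon and P.~Burgholzer. Compressed sensing and sparsity in photoacoustic tomography. \emph{J. Opt.}, 18, 2016.

\bibitem{HN} M.~Haltmeier and L.~V. Nguyen. Analysis of iterative methods in photoacoustic tomography with variable sound speed. \emph{SIAM J. Imaging Sci.}, 10, 2017.

\bibitem{Komornik} V.~Komornik. \emph{Exact Controllability and Stabilization: The Multiplier Method}. Masson and Wiley, 1994.

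\bibitem{KMR} F.~Krahmer, S.~Mendelson and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.}, 67, 2014. arXiv:1207.0235.

\bibitem{KK} P.~Kuchment and L.~Kunyansky. Mathematics of photoacoustic and thermoacoustic tomography. In \emph{Handbook of Mathematical Methods in Imaging}. Springer, 2015.

\bibitem{Meyer} Y.~Meyer. \emph{Wavelets and Operators}. Cambridge University Press, 1992.

\bibitem{PL} J.~Provost and F.~Lesage. The application of compressed sensing for photo-acoustic tomography. \emph{IEEE Trans. Med. Imaging}, 28, 2009.

\bibitem{SKBBH} M.~Sandbichler, F.~Krahmer, T.~Berer, P.~Burgholzer and M.~Haltmeier. A novel compressed sensing scheme for photoacoustic tomography. \emph{SIAM J. Appl. Math.}, 75, 2015.

\bibitem{Sogge} C.~D. Sogge. \emph{Lectures on Non-Linear Wave Equations}. International Press, second edition, 2008.

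\bibitem{SDR} R.~S. Srinivasa, M.~A. Davenport and J.~Romberg. Trading beams for bandwidth: imaging with randomized beamforming. \emph{SIAM J. Imaging Sci.}, 13, 2020. arXiv:1902.00075.

\bibitem{Tropp} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8, 2015.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:S}}\label{app}

\subsection{Free-space model}

Let $f\in C_c^\infty(\R^d)$ and $w(\cdot,t)=\int_0^tp(\cdot,t')\,dt'$, so that $w$ solves the wave equation with initial data $(0,f)$. Differentiating $\hat p=\cos(t|\xi|)\hat f$ with respect to $\xi_q$ gives, for every $y\in\R^d$,
\begin{equation}\label{eq:boost}
-t\,\partial_qw=(x_q-y_q)Wf-W\bigl((x_q-y_q)f\bigr)\qquad\text{on }\Gamma\times(0,T).
\end{equation}
This identity is valid for any $\Gamma$. It expresses the invariance of the equation under Lorentz boosts, familiar from Klainerman's vector field method \cite{Sogge}.

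Now let $\Gamma=\partial\Omega$ with $\Omega$ convex, and let $d_0=\dist(K,\Gamma)$. Then $(x-y)\cdot\nu(x)\ge d_0$ for $y\in K$ and almost every $x\in\Gamma$. The local energy $E(t)=\frac12\int_\Omega(|\partial_tw|^2+|\nabla w|^2)$ satisfies
\begin{equation}\label{eq:flux}
\tfrac12\|f\|^2-E(T)=-\int_0^T\!\!\int_\Gamma p\,\partial_\nu w\,d\sigma\,dt.
\end{equation}

\emph{Upper bound.} Let $f\in C_c^\infty(B(y,\epsilon))$, with $y\in K$ and $\epsilon\le d_0/2$. All terms in \eqref{eq:boost} vanish for $t<d_0/2$. Inserting \eqref{eq:boost} into \eqref{eq:flux} yields
\[
\frac{d_0}T\|Wf\|^2\le\frac12\|f\|^2+\frac2{d_0}\|Wf\|\sum_q\bigl\|W((x_q-y_q)f)\bigr\|.
\]
Hence
\[
\|Wf\|\le C_1\|f\|+C_1\sum_q\|W((x_q-y_q)f)\|,
\]
with $C_1$ independent of $\epsilon$. Take $\epsilon\le1/(2dC_1)$ and iterate this inequality $N$ times. By the trace theorem, $W$ is bounded from $H^1$ to $L^2$. The remainder is therefore $O(N2^{-N}\epsilon^{-1}\|f\|_{H^1})$, which tends to zero. We obtain $\|Wf\|\le2C_1\|f\|$. A partition of unity gives the upper bound in \eqref{eq:S}.

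\emph{Lower bound.} Since $T>\diam\Omega$, on a connected neighbourhood of $\overline\Omega$ the functions $\partial_tw(\cdot,T)$ and $\nabla w(\cdot,T)$ are integrals of $f\in L^2(K)$ against analytic kernels. In particular, $f\mapsto2E(T)$ is a compact quadratic form on $L^2(K)$. It attains its maximum $\vartheta$ on the unit sphere, and $\vartheta\le1$ by conservation of energy.

If $\vartheta=1$, then for a maximiser these functions vanish outside $\overline\Omega$. By analyticity they also vanish in $\Omega$, which is absurd. So $\vartheta<1$. By \eqref{eq:flux}, \eqref{eq:boost} and the upper bound,
\[
\tfrac12(1-\vartheta)\|f\|^2\le\|Wf\|\,\|\partial_\nu w\|_{L^2(\Gamma\times(0,T))}\lesssim\|Wf\|\,\|f\|.
\]
This proves part 1.

\subsection{Bounded domain model}

We use the classical multiplier method \cite{Komornik}. For each $q$, integration by parts with the Dirichlet condition gives
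\begin{equation}\label{eq:mult}
\int_0^T\!\!\int_{\Gamma_q}|\partial_\nu p|^2=\Bigl[\int_\Omega(2x_q\partial_qp+p)\,\partial_tp\Bigr]_0^T+2\int_0^T\!\!\int_\Omega|\partial_qp|^2.
\end{equation}
The expansion of $p$ in sines shows that $\|p\|\le\|\partial_qp\|\le\|\partial_qf\|$ and $\|\partial_tp\|\le\|\nabla f\|$ at all times. Therefore
\begin{equation}\label{eq:face}
\|Wf\|^2_{L^2(\Gamma_q\times(0,T))}\lesssim\|\partial_qf\|\,\|\nabla f\|,
\end{equation}
which implies the upper bound in \eqref{eq:S}.

For the lower bound, sum \eqref{eq:mult} over $q$. Using $\frac d{dt}\int_\Omega p\,\partial_tp=\|\partial_tp\|^2-\|\nabla p\|^2$ and $\|\partial_tp\|^2+\|\nabla p\|^2=\|\nabla f\|^2$, we find
\[
\|Wf\|^2=T\|\nabla f\|^2+\int_\Omega\bigl(2x\cdot\nabla p+(d-1)p\bigr)\partial_tp\,\Big|_{t=T}.
\]
Moreover,
\[
\|2x\cdot\nabla p+(d-1)p\|^2=4\|x\cdot\nabla p\|^2-(d^2-1)\|p\|^2\le4d\|\nabla p\|^2.
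\]
The last integral thus has modulus at most $2\sqrt d\,\|\nabla p\|\,\|\partial_tp\|\le\sqrt d\,\|\nabla f\|^2$. Hence $\|Wf\|^2\ge(T-\sqrt d)\|\nabla f\|^2$, which proves part 2. \qed

\end{document}
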